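\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Fukuda--Weibel equation\\
for Minkowski sums of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the linear equation found by Fukuda and
Weibel for the face numbers of a Minkowski sum of polytopes relatively in
general position. We obtain it by adding up, with signs, the dimension
equalities that express general position. The proof uses neither Euler's
equation nor topology, and it covers summands of any dimension.
\end{abstract}

\section{Introduction}
The numbers of faces of a Minkowski sum of polytopes are not determined by
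those of the summands, since they depend on how the summands are oriented.
Fukuda and Weibel \cite{FW10} discovered that, under a general position
assumption, these numbers are nevertheless tied by a linear equation (see
also \cite{Weibel07}). Our aim is to derive this equation directly from the
assumption.

In this note faces are nonempty, a polytope $Q$ is a face of itself, and
$f_k(Q)$ counts its faces of dimension $k$. Each face $F$ of a sum
$P=P_1+\cdots+P_r$ has a unique \emph{decomposition} $F=F_1+\cdots+F_r$,
with $F_i$ a face of $P_i$. Following \cite{FW10}, we call it \emph{exact}
if
$$
\dim F=\dim F_1+\cdots+\dim F_r,
$$
and we call $P_1,\ldots,P_r$ \emph{relatively in general position} if this
holds whenever $F$ is a facet of $P$. We also write
$$
f^\delta_k(P)=f_k(P)-f_k(P_1)-\cdots-f_k(P_r).
$$
Here is the main theorem.

\begin{thm}[\cite{FW10}]\label{mainthm}
If $P$ is the sum of $d$-dimensional polytopes $P_1,\ldots,P_r$ in $\R^d$
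which are relatively in general position, then
$$
\sum_{k=0}^{d-1}(-1)^k k f^\delta_k(P)=0.
$$
\end{thm}

Our argument also gives the extension to summands of lower dimension, whose
formulation is credited in \cite{FW10} to Ziegler.

\begin{thm}[\cite{FW10}]\label{extthm}
If a $d$-dimensional polytope $P$ is the sum of polytopes $P_1,\ldots,P_r$
which are relatively in general position, then
$$
\sum_{k=0}^{d-1}(-1)^k k f^\delta_k(P)
=(-1)^{d+1}\sum_{i\,:\,\dim P_i<d}\dim P_i.
$$
\end{thm}

The proof in \cite{FW10}, which is the simplest earlier one we know, has two
stages. The first establishes the equation for each exactly decomposed face,
by factoring its face polynomial, differentiating, and applying Euler's
equation to the factors. The second expresses $f^\delta(P)$ through the
corresponding vectors of all proper faces. It relies on Euler's equation for
intervals of face lattices, and on the invariance of the Euler characteristic
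of a closed normal cone under subdivision.

We never count the subfaces of a face. We record only the \emph{dimension} of
the face exposed by a vector, because this number is already additive over
the summands. Of the tools above, only invariance under subdivision remains.
We need it for a relatively open cone cut by hyperplanes, where it amounts to
$1+1-1=1$, and we prove it in full.

This cutting argument is not new: we take it from Lawrence's proof of Euler's
equation \cite{Lawrence97}. The signed sums below are integrals with respect
to the Euler characteristic in the sense of \cite{Viro88}, though no result of
that theory is needed. The Euler characteristic has been used for other
counting formulas related to Minkowski sums in \cite{MRZ22}, and Euler
integration over a normal fan is used in \cite{Phat26} to count antipodal
pairs in a $3$-polytope. Our contribution is the observation that the
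dimension is the function to integrate.

\section{Normal cones}\label{cones}
Let $P=P_1+\cdots+P_r$ have dimension $d$. After translating each summand so
that it contains the origin, we may take the ambient space to be $\R^d$. For
a polytope $Q$ and a vector $u\in\R^d$, let $Q^u$ be the face of $Q$ on which
$\langle u,\cdot\rangle$ is maximal.

A point $x_1+\cdots+x_r$ with $x_i\in P_i$ lies in $P^u$ if and only if each
$x_i$ lies in $P_i^u$. Hence the decomposition of $P^u$ is
$P_1^u+\cdots+P_r^u$, and $P^u\subseteq P^v$ implies $P_i^u\subseteq P_i^v$
for all $i$.

The \emph{normal cone} of a face $F$ of $Q$ is the nonempty set
$\N(F;Q)=\{u : Q^u=F\}$. A vector $u$ belongs to it exactly when
$\langle u,\cdot\rangle$ is constant on $F$ and strictly smaller at the
vertices of $Q$ outside $F$. So $\N(F;Q)$ is an open convex subset of a
linear subspace of dimension $d-\dim F$.

Now let $V$ be the set of all vertices of $P,P_1,\ldots,P_r$, and consider
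the hyperplanes $(x-y)^\perp$ for distinct $x,y\in V$. They partition $\R^d$
into finitely many \emph{cells}, two vectors being in the same cell when they
give the same sign ($+$, $-$ or $0$) to each of the forms
$\langle\cdot,x-y\rangle$. Vectors in one cell $C$ rank the points of $V$ in
the same order, ties included. If $Q$ is one of $P,P_1,\ldots,P_r$, they
therefore expose the same face of $Q$, which we denote by $Q^C$. Thus every
normal cone of $Q$ is a union of cells. In particular $\{0\}=\N(P;P)$ is a
cell. We give each cell the sign
$$
\eps(C)=(-1)^{d-\dim C}.
$$

\section{Proof}\label{sec:proof}
We need two lemmas. The first carries exactness from the facets to all proper
faces.

\begin{lem}\label{lem:exact}
If the summands are relatively in general position, then for every cell
$C\neq\{0\}$,
$$
\dim P^C=\dim P_1^C+\cdots+\dim P_r^C.
$$
\end{lem}
\begin{proof}
A decomposition is exact if and only if the linear spaces parallel to its
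terms form a direct sum, and this property passes to subspaces. The face
$P^C$ is proper, so it lies in a facet $P^v$. The decomposition of $P^v$ is
exact, and $P_i^C\subseteq P_i^v$ for all $i$.
\end{proof}

The second recovers the sign of a face from the signs of the cells exposing
it.

\begin{lem}\label{lem:cut}
If $Q$ is one of $P,P_1,\ldots,P_r$ and $F$ is a face of $Q$, then
$$
(-1)^{\dim F}=\sum_{C\,:\,Q^C=F}\eps(C).
$$
\end{lem}
\begin{proof}
Let $K$ be a relatively open convex set of dimension $m$. A hyperplane which
contains $K$ or misses $K$ leaves it in one piece. Any other hyperplane cuts
it into three relatively open convex pieces: one of dimension $m$ on each
side, and one of dimension $m-1$ in the hyperplane. Since
$$
(-1)^{d-m}=(-1)^{d-m}+(-1)^{d-m}+(-1)^{d-(m-1)},
$$
cutting never changes the sum of $(-1)^{d-\dim}$ over the pieces.

Start from the single piece $\N(F;Q)$, for which this sum is $(-1)^{\dim F}$,
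and cut all pieces by each hyperplane $(x-y)^\perp$ in turn. The final pieces
are the cells $C$ with $Q^C=F$.
\end{proof}

The main theorem follows at once.

\begin{quote}
\textbf{Theorem~\ref{mainthm}.}
\emph{If $P$ is the sum of $d$-dimensional polytopes $P_1,\ldots,P_r$ in
$\R^d$ which are relatively in general position, then
$$
\sum_{k=0}^{d-1}(-1)^k k f^\delta_k(P)=0.
$$}
\end{quote}
\begin{proof}
Let $Q$ be one of $P,P_1,\ldots,P_r$. Multiply the equation of
Lemma~\ref{lem:cut} by $\dim F$, and add over the faces $F$ of dimension less
than $d$. As $\dim Q^C<d$ exactly when $C\neq\{0\}$, this gives
\begin{equation}\label{eq:key}
\sum_{k=0}^{d-1}(-1)^k k f_k(Q)=\sum_{C\neq\{0\}}\eps(C)\dim Q^C.
\end{equation}
By Lemma~\ref{lem:exact}, the right side for $P$ is, term by term, the sum of
the right sides for $P_1,\ldots,P_r$.
\end{proof}

For summands of lower dimension, only the cell $\{0\}$ behaves differently.

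\begin{quote}
\textbf{Theorem~\ref{extthm}.}
\emph{If a $d$-dimensional polytope $P$ is the sum of polytopes
$P_1,\ldots,P_r$ which are relatively in general position, then
$$
\sum_{k=0}^{d-1}(-1)^k k f^\delta_k(P)
=(-1)^{d+1}\sum_{i\,:\,\dim P_i<d}\dim P_i.
$$}
\end{quote}
\begin{proof}
If $\dim Q<d$, then the face $Q^{\{0\}}=Q$ is also counted on the left of
\eqref{eq:key}, so the right side gains the term $(-1)^d\dim Q$. Subtract the
equations for $P_1,\ldots,P_r$ from the equation for $P$. The terms with
$C\neq\{0\}$ cancel by Lemma~\ref{lem:exact}, leaving $-(-1)^d\dim P_i$ for
each summand with $\dim P_i<d$.
\end{proof}

\section{Application to sums in arbitrary position}
Both theorems are now proved. General position entered only through
Lemma~\ref{lem:exact}, so the same computation shows what happens without it.

\begin{cor}
For any polytopes $P_1,\ldots,P_r$ whose sum $P$ has dimension $d$,
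$$
\sum_{k=0}^{d-1}(-1)^k k f^\delta_k(P)
=(-1)^{d+1}\sum_{i\,:\,\dim P_i<d}\dim P_i
+\sum_{F\neq P}(-1)^{\dim F}\Bigl(\dim F-\sum_{i=1}^r\dim F_i\Bigr),
$$
where $F=F_1+\cdots+F_r$ runs over the proper faces of $P$.
\end{cor}
\begin{proof}
In the subtraction just performed, a cell $C\neq\{0\}$ with $P^C=F$ now
contributes $\eps(C)(\dim F-\sum_i\dim F_i)$. Group the cells according to
$F$ and apply Lemma~\ref{lem:cut}.
\end{proof}

Finally, the form of the equation with a free parameter given in \cite{FW10}
needs no further tool. Adding the equation of Lemma~\ref{lem:cut} over all
faces of $Q$ gives $\sum_F(-1)^{\dim F}=\sum_C\eps(C)$. The right side equals
$1$, by the same cutting argument started from $\R^d$. This is Euler's
equation, obtained in Lawrence's manner. Applying it to $P$ and to each
$P_i$, we find that under the hypotheses of Theorem~\ref{mainthm}, for every
number $a$,
$$
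\sum_{k=0}^{d-1}(-1)^k(k+a)f^\delta_k(P)=a(1-r)\bigl(1-(-1)^d\bigr).
$$

\end{document}
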